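# Chevrons of Arbitrary Amplitude — A Nonlinear Theory of Pattern Formation from Defect Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 1997 the chevron patterns of nematic electroconvection have been understood as a Turing instability of defect chaos. The underlying coarse-grained model of Rossberg and Kramer was solved only to leading order in the amplitude, and only for modulations in a prescribed direction. We remove both restrictions. The stationary states obey an exact Poisson–Boltzmann equation, and periodic chevrons exist at every nonzero anisotropy $h$ below threshold. The wavelength of the ground state diverges as $h^{-2/3}$, with an explicit prefactor. A Lyapunov functional shows that these chevrons are nonlinearly stable, under a condition that is independent of their amplitude. In a two-dimensional extension of the model we derive the orientation of the chevrons and prove their stability against transverse perturbations.

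## 1 Introduction

A spatio-temporally chaotic state can itself undergo an ordering transition. Electroconvection (EC) in nematic liquid crystals provides a well-known example. When the voltage is raised, a disordered gas of dislocations in the roll pattern separates into parallel bands of alternating topological charge. The rolls then form a herringbone, or chevron, pattern.

Rossberg and Kramer [1] explained this transition starting from the amplitude equations for systems with spontaneously broken isotropy [2]. They proposed a drift–diffusion model for the defects, coupled it to the in-plane director, and found a Turing instability. They also calculated the saturated amplitude to leading order. The direction of the modulation was assumed, and the stability of the resulting pattern was not analyzed.

The predicted director modulation was subsequently observed [3,4], and the theory of the dielectric regime was developed in [5]. Komineas, Zhao and Kramer [6] found static chevrons in simulations of modified amplitude equations. Well-posedness and attractors of such equations are treated in [7], and a related hydrodynamics of defects in active nematics in [8]. To our knowledge it has remained open whether the mechanism of [1] yields a stable periodic pattern away from threshold, with what wavelength, and why in the observed direction.

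In this work we answer these questions at the level of the coarse-grained model, without expanding in the amplitude. The main result is that periodic chevrons exist throughout the unstable range and, under the explicit condition (27), are asymptotically stable in arbitrarily large two-dimensional systems.

Several tools are borrowed. The free energy of the defects is that of semiconductor theory [9]. Stability from an opposed pair of variational principles is known for skew-gradient reaction–diffusion systems [10], and a Lyapunov functional for FitzHugh–Nagumo systems with a fast inhibitor is given in [11]. Periodic minimizers, and the cube-root law for their period, go back to Müller [12]. Giuliani, Lebowitz and Lieb [13] treated related functionals by reflections. Their theorem allows minimizers of constant sign, which we have to exclude. The main new steps are the dissipation inequality (20) for a recombining defect gas and the control of the nonvariational transverse coupling in Sec. 5.3.

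The model is set up in Sec. 2. Its linear and nonlinear solutions are the subject of Secs. 3 and 4, and stability is treated in Sec. 5. In Sec. 6 we evaluate the results for the simulations reported in [1]. Section 7 discusses their scope.

## 2 Formal Setting

The roll amplitude $A=|A|e^{i\theta}$ and the director angle $\varphi$ obey [1,2]

$$
\begin{aligned}
\tau\partial_tA&=\big(1+\partial_x^2+(\partial_y-i\varphi)^2+i\beta_y\varphi_{,y}-|A|^2\big)A,\\
\partial_t\varphi&=(K_3\partial_x^2+\partial_y^2+2\Gamma h^2)\varphi+\Gamma\big(-iA^*(\partial_y-i\varphi)A+\text{c.c.}\big),
\end{aligned}\tag{1}
$$

with $\Gamma<0$. The parameter $h\neq0$ measures the external anisotropy. Let $\mathbf Q=(Q_x,P)$ be the coarse-grained phase gradient, $\mathbf u=\mathbf Q-\varphi\,\mathbf e_y$ its mismatch with the director, and $n_\pm$ the defect densities. For any vector put $\mathbf v^\perp=(v_y,-v_x)$. We study the model

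$$
\begin{aligned}
\partial_tn_\pm+\nabla\cdot\mathbf j_\pm&=\frac{n_0^2-n_+n_-}{\tau_nn_0},\qquad
\mathbf j_\pm=-D\nabla n_\pm\pm m\,n_\pm\mathbf u^\perp,\\
\partial_t\mathbf Q&=\tau^{-1}\nabla(\nabla\cdot\mathbf u+\beta_y\partial_y\varphi)+2\pi(\mathbf j_+-\mathbf j_-)^\perp,\\
\partial_t\varphi&=(K_3\partial_x^2+\partial_y^2+2\Gamma h^2)\varphi-g\,u_y ,
\end{aligned}\tag{2}
$$

with $g=-2\Gamma|A|^2_{\rm eff}$ and the conserved constraint $\nabla\cdot\mathbf Q^\perp=2\pi(n_+-n_-)$.

For fields independent of $y$, the component $Q_x$ is damped and does not act on the other fields. What remains is the nonlinear model of [1] with constant $|A|^2_{\rm eff}$, the version that was compared with simulations there. The extension to two dimensions is our modelling assumption. It combines the phase equation of (1) at constant $|A|$ with isotropic defect transport, as in vortex hydrodynamics [14].

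Let $\sigma=2mn_0$ and $\kappa^2=2\pi\sigma/D$. We measure lengths in units of $1/\kappa$, time in $1/(2\pi\sigma)$, $n_\pm$ in $n_0$, and $\mathbf Q$ and $\varphi$ in $D\kappa/m$. With $n=(n_++n_-)/2$, $\rho=(n_+-n_-)/2$ and $\mathbf j=(\mathbf j_+-\mathbf j_-)/2$ one gets

$$
\partial_tn_\pm+\nabla\cdot\mathbf j_\pm=\nu(1-n_+n_-),\qquad \mathbf j_\pm=-\nabla n_\pm\pm n_\pm\mathbf u^\perp,\tag{3}
$$

$$
\partial_t\mathbf Q=d\,\nabla(\nabla\cdot\mathbf u+\beta_y\partial_y\varphi)+\mathbf j^\perp,\qquad\nabla\cdot\mathbf Q^\perp=\rho,\tag{4}
$$

$$
\delta^{-1}\partial_t\varphi=(a\,\partial_x^2+a_\perp\partial_y^2-b)\varphi-u_y ,\tag{5}
$$

where

$$
a=\frac{K_3\kappa^2}{g},\quad a_\perp=\frac{\kappa^2}{g},\quad b=\frac{h^2}{|A|^2_{\rm eff}},\quad
\delta=\frac{g}{2\pi\sigma},\quad d=\frac1{D\tau},\quad\nu=\frac1{2\pi\sigma\tau_n}.
$$

The control parameter is $b>0$. By $\nu=\infty$ we denote the model with instantaneous recombination, in which (3) is replaced by $n=\sqrt{1+\rho^2}$ and $\mathbf j=-\nabla\rho+n\mathbf u^\perp$.

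Boundary conditions are periodic in a box $L_x\times L_y$, and $\langle\cdot\rangle$ is the spatial average. Split $\mathbf Q$ into its mean, a solenoidal part fixed by $\rho$, and the gradient of a periodic potential. This turns (3)–(5) into a semilinear parabolic system. It generates a smooth local semiflow in the Sobolev space $H^3$, which preserves $n_\pm>0$ and has the usual smoothing and compactness properties [15]. Stability refers to this norm.

## 3 Linear Model

We first determine the direction in which the homogeneous state $n_\pm=1$, $\mathbf Q=0$, $\varphi=0$ becomes unstable. Assume $\delta<1$, which excludes the Hopf bifurcation found in [1], and $\beta_y\ge-1$.

Consider perturbations $\propto e^{st+ikx+ily}$ and put $p^2=k^2+l^2$. The perturbation of $n$ decouples and decays. The transverse and longitudinal parts of $\mathbf Q$ relax at the rates $\gamma_1=1+p^2$ and $\gamma_2=1+dp^2$. Equation (4) gives

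$$
P=\varphi\sum_{i=1,2}\frac{\alpha_i}{s+\gamma_i},\qquad
\alpha_1=\frac{k^2}{p^2},\quad\alpha_2=\frac{l^2}{p^2}\big(1+(1-\beta_y)dp^2\big),
$$

with $\alpha_1+\alpha_2=1$ at $p=0$. Inserting this in (5) we find

$$
s\Big[\frac1\delta-\sum_i\frac{\alpha_i}{\gamma_i(s+\gamma_i)}\Big]=b_0(k,l)-b,\tag{6}
$$

$$
b_0(k,l)=\frac{k^2}{1+p^2}+\frac{\beta_yd\,l^2}{1+dp^2}-ak^2-a_\perp l^2 .\tag{7}
$$

For $\operatorname{Re}s\ge0$ one has $0<\operatorname{Re}(s+\gamma_i)^{-1}\le1/\gamma_i$. Moreover $\alpha_1/\gamma_1^2\le k^2/p^2$ and $\alpha_2/\gamma_2^2\le l^2/p^2$. The bracket in (6) thus has real part at least $1/\delta-1>0$. Hence there is no root with $\operatorname{Re}s\ge0$ for $b>b_0$, and only $s=0$ for $b=b_0$. For $b<b_0$ there is a positive real root.

At fixed $p$, the function (7) is affine in $l^2$, so its maximum lies on one of the axes. With $[\cdot]_+$ denoting the positive part, the maxima along the two axes are

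$$
b_c=\big[1-\sqrt a\,\big]_+^2,\qquad b_y=\Big[\sqrt{[\beta_y]_+}-\sqrt{\tau/\delta}\,\Big]_+^2 .
$$

**(I)** *For $\delta<1$ and $\beta_y\geq-1$, homogeneous defect chaos in the plane loses stability at $b=\max(b_c,b_y)$, through a stationary mode. If $b_c>b_y$, the critical wavevector is parallel to $x$, with $k_c^2=a^{-1/2}-1$. If $b_y>b_c$, it is parallel to $y$.*

The first case is the chevron instability of [1]. In the second case the critical mode carries no topological charge. Oblique critical modes can occur only if $b_c=b_y$.

## 4 Nonlinear Model

Up to the end of Sec. 5.2 all fields are independent of $y$. We write $u=P-\varphi$, denote the $x$ components of the currents by $j_\pm$ and $j$, and use a prime for $\partial_x$. Then $P'=\rho$ and $\partial_tP=-j$.

### 4.1 Stationary states

Define

$$
U=\Big\langle\tfrac12\sum_\pm(n_\pm\ln n_\pm-n_\pm+1)+\tfrac12u^2\Big\rangle .
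$$

Equations (3), (4) and an integration by parts give

$$
\frac{dU}{dt}=-\mathcal D-\langle u\,\partial_t\varphi\rangle,\qquad
\mathcal D=\Big\langle\tfrac12\sum_\pm\frac{j_\pm^2}{n_\pm}+r\Big\rangle,\tag{8}
$$

where $r=\frac\nu2(n_+n_--1)\ln(n_+n_-)\ge0$. For $\nu=\infty$ the same identity holds with $\mathcal D=\langle j^2/n\rangle$.

In a stationary state $\mathcal D=0$. The currents therefore vanish and $n_+n_-=1$, so that for some periodic $\psi$

$$
n_\pm=e^{\pm\psi},\qquad u=\psi',\qquad n=\sqrt{1+\rho^2}.\tag{9}
$$

The remaining equations are

$$
-\psi''+\sinh\psi=\varphi',\qquad -a\varphi''+b\varphi=-\psi' .\tag{10}
$$

The first is a Poisson–Boltzmann equation, with the bend $\varphi'$ as background charge. Conversely, every periodic solution of (10) gives a stationary state. Equations (10) are the Euler–Lagrange equations of

$$
\mathcal F[\psi,\varphi]=\Big\langle\tfrac12\psi'^2+\cosh\psi-1-\psi\varphi'+\tfrac a2\varphi'^2+\tfrac b2\varphi^2\Big\rangle .\tag{11}
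$$

We need bounds that do not depend on the period. For $v=\psi-a\varphi'$, Eqs. (10) imply

$$
v'=-b\varphi,\qquad -av''+bv=b\psi,\qquad\psi''=\sinh\psi-(\psi-v)/a .\tag{12}
$$

The maximum principle gives $|v|\le\psi_{\max}:=\max|\psi|$, and then $\sinh\psi_{\max}\le2\psi_{\max}/a$. Thus $\psi$, $v$ and their second derivatives are bounded, and by interpolation so are $\psi'$ and $\varphi=-v'/b$. All derivatives of periodic solutions are consequently bounded in terms of $a$ and $b$ alone, locally uniformly in $b>0$.

Since $\psi\varphi'\le\psi^2/a+a\varphi'^2/4$, the functional $\mathcal F$ is coercive on $H^1\times H^1$. It attains its minimum for every period $L_x$. The set $\mathcal G$ of minimizing stationary states is compact by the bounds just derived.

In Fourier space, the quadratic part $\mathcal F_2$ of $\mathcal F$ is nonnegative precisely when $(1+k^2)(ak^2+b)\ge k^2$, that is $b\ge b_0(k,0)$, for all $k\in2\pi\mathbb Z/L_x$. If this fails, then $\min\mathcal F<0$ and the minimizers are inhomogeneous. If it holds, multiply Eqs. (10) by $\psi$ and $\varphi$, respectively, and average:

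$$
2\mathcal F_2+\langle\psi\sinh\psi-\psi^2\rangle=0 .
$$

This forces $\psi=0$, and then $\varphi=0$.

**(II)** *All stationary states satisfy (9), (10) and are independent of the defect lifetime $\tau_n$. An inhomogeneous one exists if and only if $b<b_0(k,0)$ for some $k\in2\pi\mathbb Z/L_x$.*

By compactness, all stationary states in a given box tend to zero as its threshold is approached. There are no subcritical stationary branches, connected or isolated.

As a check, insert $\psi\simeq\psi_1\cos kx$ in (10). This gives $b_0-b\simeq k^2\psi_1^2/[8(1+k^2)^2]$, which reproduces the coefficient $G$ of [1] apart from the overall sign printed in the preprint.

### 4.2 Periodic chevrons

Let $a<1$ and $0<b<b_c$. Completing the square in (11) yields

$$
\mathcal F=\Big\langle\tfrac12\psi'^2+W(\psi)+\frac{(\psi-a\varphi')^2}{2a}+\tfrac b2\varphi^2\Big\rangle,\qquad
W(\psi)=\cosh\psi-1-\frac{\psi^2}{2a}.\tag{13}
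$$

The double well $W$ has nondegenerate minima at $\pm\psi_0$, where

$$
\sinh\psi_0=\psi_0/a,\qquad W_0:=-W(\psi_0)>0 .\tag{14}
$$

Let $e_*$ be the infimum of $\mathcal F$ over periodic functions of all periods, so that $-W_0\le e_*<0$. We call a periodic state with $\mathcal F=e_*$ a *ground state*. We show that ground states exist and are chevrons.

A segment between two zeros of $\varphi$ can be continued periodically by reflection, with $\varphi$ odd and $\psi$ even about its ends. A segment between two zeros of $\psi$ can be continued with $\psi$ odd and $\varphi$ even. Both operations give $H^1$ functions and preserve the average of the integrand of (11).

*Existence.* Take minimizers for a sequence of periods, with $\mathcal F\to e_*$. They are analytic, and $\varphi$ has zero mean without vanishing identically. Cut each of them at the zeros of $\varphi$ and keep a segment with the lowest average energy. Call its length $\ell$. On this segment $-\int\psi\varphi'=\int\psi'\varphi$.

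Since $\frac12\psi'^2+\psi'\varphi\ge-\frac12\varphi^2$, Poincaré's inequality shows that the energy is nonnegative for $\ell\le\pi\sqrt a$. Hence $\ell$ is bounded below.

On the segment $\varphi$ has one sign, so (12) gives $b\int|\varphi|=|\int v'|\le2\psi_{\max}$. The integrated energy is therefore at least $-2\psi_{\max}\max|\psi'|/b$, whatever the value of $\ell$. Since the average energy tends to $e_*<0$, the length $\ell$ is also bounded above.

A subsequence of the segments converges in $C^1$. The reflected continuation of the limit is a ground state.

*Symmetry.* In any ground state $\langle\sinh\psi\rangle=\langle\varphi\rangle=0$, and both functions have isolated zeros. Cut at the zeros of $\psi$. By reflection, no segment has average energy below $e_*$, so each has exactly $e_*$. Its continuation is then a minimizer and solves (10). By uniqueness for ordinary differential equations it coincides with the original state.

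Thus $\psi$ is odd and $\varphi$ is even about every zero of $\psi$, and these zeros have a constant spacing $\ell$. In the same way, $\varphi$ is odd and $\psi$ is even about every zero of $\varphi$. Such a point cannot be a zero of $\psi$, and reflection about it preserves the set of zeros of $\psi$. It must lie midway between two of them.

*Bounds.* Let $\psi>0$ on $(0,\ell)$. By symmetry $v$ vanishes at both ends, so (12) gives $v\ge0$ on this interval. At the maximum of $\psi$ the equation $\psi''=W'(\psi)+v/a$ implies $W'(\psi)\le0$. Hence $0\le\psi\le\psi_0$, and $W(\psi)\le0$. Furthermore

$$
\big(\tfrac12\psi'^2-W(\psi)\big)'=\psi'v/a .
$$

Starting from any point, move in the direction of increasing $\psi$ to the next critical point. The quantity $\frac12\psi'^2-W$ does not decrease on the way, and at the end it is at most $W_0$. Consequently $\psi'^2\le2W_0$.

**(III)** *For every $0<b<b_c$ there is a ground state. Every ground state is a chevron pattern: its minimal period $\lambda=2\ell$ contains exactly one band of positive and one of negative charge, which are mirror images up to sign, and $\varphi$ vanishes exactly at their centers. Uniformly in $b$,*

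$$
|\psi|\le\psi_0,\qquad\psi'^2\le2W_0 .\tag{15}
$$

### 4.3 Weak anisotropy

For $b\to0$ the wavelength is set by the energy of a wall between two bands,

$$
S=\int_{-\psi_0}^{\psi_0}\sqrt{2(W+W_0)}\,d\psi .
$$

For an upper bound on $e_*$, let $\chi$ solve $\chi'=\sqrt{2(W(\chi)+W_0)}$ with $\chi(0)=0$. On $[0,\ell]$ take $\psi=\chi(\min(x,\ell-x))$ and $\varphi=a^{-1}\int_{\ell/2}^x\psi$, and continue by reflection. Then $|\varphi|\le\psi_0|x-\ell/2|/a$, and (13) gives, for every $\ell$,

$$
e_*+W_0\le\frac S\ell+\frac{b\,\psi_0^2\ell^2}{24a^2}.\tag{16}
$$

In particular $e_*+W_0=O(b^{1/3})$.

For a lower bound, consider a positive band $[0,\ell]$ of a ground state. After adding $W_0$ to $W$, all four terms in (13) are nonnegative, so each has average $O(b^{1/3})$. On $[0,\psi_0]$ one has $W+W_0\ge c(\psi_0-\psi)^2$ with $c>0$. Hence $\psi$ and $a\varphi'$ both tend to $\psi_0$ in mean square over the band. Since $\varphi(\ell/2)=0$,

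$$
\varphi=\psi_0(x-\ell/2)/a+o(\ell)
$$

uniformly on the band. Also $\max\psi\to\psi_0$, so the inequality $\frac12\psi'^2+W+W_0\ge|\psi'|\sqrt{2(W+W_0)}$ shows that these terms integrate to at least $S-o(1)$.

Thus $e_*+W_0$ is at least $1-o(1)$ times the right-hand side of (16), evaluated at the actual band width. That width must be asymptotic to the value minimizing (16).

**(IV)** *For fixed $a<1$ and $b\to0$, every ground state satisfies*

$$
\lambda=\Big(\frac{96\,a^2S}{\psi_0^2\,b}\Big)^{1/3}(1+o(1)),\qquad
\max|\varphi|=\frac{\psi_0\lambda}{4a}(1+o(1)).\tag{17}
$$

Wavelength and director amplitude both diverge as $h^{-2/3}$, while the defect density remains bounded.

## 5 Stability

### 5.1 A Lyapunov functional

The defects lower $U$, whereas the torque in (5) acts to raise it. The dynamics is therefore not a gradient flow, and minimizers of $\mathcal F$ need not be stable. We obtain a Lyapunov functional by measuring how far the defects lag behind the director.

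For given $\varphi$, let $\psi_*$ be the unique periodic solution of $-\psi_*''+\sinh\psi_*=\varphi'$. It minimizes the strictly convex functional $\mathcal F[\cdot,\varphi]$. The value of $U$ in the corresponding state (9) is

$$
U_*=\langle\psi_*\varphi'-\tfrac12\psi_*'^2-\cosh\psi_*+1\rangle .
$$

Define the lag $w=u-\psi_*'$ and

$$
V=\mathcal F[\psi_*,\varphi]+U-U_* .
$$

Using $\rho-u'=\varphi'$ one verifies that

$$
U-U_*=\Big\langle\tfrac12\sum_\pm\big(n_\pm\ln(n_\pm e^{\mp\psi_*})-n_\pm+e^{\pm\psi_*}\big)+\tfrac12w^2\Big\rangle\ge0 .
$$

Hence $V\ge\min\mathcal F$, with equality exactly on $\mathcal G$.

Both $\mathcal F$ and $U_*$ are stationary with respect to $\psi_*$. Equations (5) and (8) therefore give

$$
\frac{d}{dt}\mathcal F[\psi_*,\varphi]=-\frac{\langle(\partial_t\varphi)^2\rangle}\delta-\langle w\,\partial_t\varphi\rangle,\qquad
\frac d{dt}(U-U_*)=-\mathcal D-\langle w\,\partial_t\varphi\rangle .\tag{18}
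$$

It remains to bound the lag by the dissipation. For an arbitrary state put

$$
\psi=\operatorname{arsinh}\rho,\qquad\mu=n-\cosh\psi,\qquad X=\psi'-u .
$$

Then $X=(\psi-\psi_*)'-w$ and $w'=\sinh\psi-\sinh\psi_*$. Integrating the mixed term by parts, we find

$$
\langle X^2\rangle=\langle(\psi'-\psi_*')^2\rangle+\langle w^2\rangle+2\langle(\psi-\psi_*)(\sinh\psi-\sinh\psi_*)\rangle\ge\langle w^2\rangle .\tag{19}
$$

On the other hand, $j=-\rho'+nu=-nX+\mu\psi'$. The Cauchy–Schwarz inequality gives

$$
X^2\le\Big(\frac{j^2}n+r\Big)\Big(\frac1n+\frac{\mu^2\psi'^2}{n^2r}\Big),\qquad
\frac{j^2}{n}\le\frac12\sum_\pm\frac{j_\pm^2}{n_\pm}.
$$

Combining these estimates, we obtain

$$
\langle w^2\rangle\le\Lambda\,\mathcal D,\qquad\Lambda=\max_x\Big(\frac1n+\frac{\mu^2\psi'^2}{n^2r}\Big).\tag{20}
$$

For $\nu=\infty$ the second term is absent, and $\Lambda\le1$ in every state.

For finite $\nu$ one has $n_+n_--1=\mu(n+\cosh\psi)$. The ratio $\mu^2/r$ thus extends continuously to $\mu=0$, with value $1/(2\nu n^2)$. Hence $\Lambda$ depends continuously on the state, and in a stationary state

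$$
\Lambda=\max_x\Big(\frac1{\cosh\psi}+\frac{\psi'^2}{2\nu\cosh^4\psi}\Big)\ge1 .\tag{21}
$$

The last inequality holds because $\psi$ has a zero. Equations (18) and (20) now give

$$
\frac{dV}{dt}\le-\big(1-\sqrt{\delta\Lambda}\,\big)\Big(\frac{\langle(\partial_t\varphi)^2\rangle}\delta+\mathcal D\Big).\tag{22}
$$

Wherever $\delta\Lambda<1$, the functional $V$ decreases strictly, except in stationary states.

Suppose that $\delta\Lambda<1$ on $\mathcal G$, and hence on a closed $\epsilon$-neighborhood of $\mathcal G$. If orbits starting ever closer to $\mathcal G$ reached its boundary, their first exit times would diverge. By parabolic smoothing the exit points would accumulate at a state at distance $\epsilon$ from $\mathcal G$ with $V\le\min\mathcal F$. This is impossible, so $\mathcal G$ is stable. By LaSalle's invariance principle [15], nearby orbits approach the set of stationary states near $\mathcal G$.

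These states belong to $\mathcal G$. Indeed, the initial data of the $L_x$-periodic solutions of (10) form a compact real-analytic subset of $\mathbb R^4$. Such a set has finitely many components, each connected by piecewise smooth arcs [16]. Along an arc of critical points $\mathcal F$ is constant. It therefore has only finitely many critical values, and its minimum is isolated among them.

If $L_x$ is a multiple of the period of a ground state, then $\mathcal G$ consists of ground states. In that case (15) and (21) give

$$
\Lambda\le\Lambda_0:=1+W_0/\nu\quad\text{on }\mathcal G .
$$

**(V)** *In the one-dimensional model the set $\mathcal G$ is asymptotically stable whenever $\delta\Lambda<1$ on it. In particular, if $\delta\Lambda_0<1$, the set of ground-state chevrons is asymptotically stable for every $0<b<b_c$, in a box containing any number of periods.*

Close to the threshold of a given box, $\Lambda\to1$ on $\mathcal G$. There $\delta<1$ suffices for every defect lifetime.

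### 5.2 Large perturbations

For $\nu=\infty$ and $\delta<1$, the functional $V$ decreases along every orbit. By coercivity $\varphi$ stays bounded in $H^1$, and thus uniformly. The defect equation becomes

$$
\partial_tP=P''-\sqrt{1+P'^2}\,(P-\varphi).
$$

The maximum principle bounds $|P|$ by the larger of its initial maximum and $\sup|\varphi|$. The nonlinearity then grows at most linearly in $P'$. Parabolic smoothing on unit time intervals gives uniform bounds on the derivatives, so the orbit is global and precompact. LaSalle's principle and (II) yield the following.

**(VI)** *For $\nu=\infty$ and $\delta<1$, every $y$-independent solution converges to the set of stationary states. If $b\ge b_0(k,0)$ for all $k$ allowed by the box, the homogeneous state attracts all these solutions. Otherwise there are initial states with $V<0$ arbitrarily close to it, and their limit sets consist of inhomogeneous stationary patterns.*

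The linear threshold is thus also the threshold for perturbations of any size. Neither hypothesis can be omitted.

If $\delta>1$, consider uniform $P$ and $\varphi$ with $n_\pm=1$. They obey a linear system with trace $\delta(1-b)-1$ and determinant $\delta b$. For $b<1-1/\delta$ its nonzero solutions are unbounded. The Hopf mode of [1] does not saturate on such solutions.

If $\nu$ is finite, Eq. (3) gives $d\langle n\rangle/dt\le\nu$. For $k\neq0$ the Fourier coefficient $|P_k|\le\langle n\rangle/|k|$ then grows at most linearly in time, while

$$
\delta^{-1}\partial_t\varphi_k=(1-b-ak^2)\varphi_k-P_k .
$$

If $ak^2+b<1$ and $|\varphi_k(0)|$ is large enough, $\varphi_k$ grows exponentially for as long as the solution exists. Defects cannot be created fast enough to screen a very large bend. For finite lifetime the stability in (V) is therefore necessarily local.

### 5.3 Transverse perturbations

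We return to (3)–(5) and linearize about a state in $\mathcal G$. Write its densities as $e^{\pm\Psi(x)}$, put $C=\cosh\Psi$, and let $\Lambda$ be given by (21). The term with $\beta_y$ spoils the variational structure, so we work directly with the eigenvalue problem.

Let the perturbations of $n_\pm$, $\mathbf Q$ and $\varphi$ be $e^{\pm\Psi}\chi_\pm$, $\mathbf q$ and $f$, all proportional to $e^{st+ily}$ with $l\ne0$. Write $\chi_\pm=\pm\eta+\mu e^{\mp\Psi}$. The constraint in (4) becomes $\nabla\cdot\mathbf q^\perp=C\eta$. For $\nu=\infty$ one sets $\mu=0$ and omits the recombination terms below.

For scalar and vector fields we use the scalar product $(f,g)=\langle\bar f g\rangle$ and its norm. On triples $z=(\chi_+,\chi_-,\mathbf q)$ satisfying the constraint we use

$$
\|z\|^2=\Big\langle\tfrac12\sum_\pm e^{\pm\Psi}|\chi_\pm|^2+|\mathbf q|^2\Big\rangle .
$$

For $f=0$ the linearized currents are $\mathbf j_\pm=-e^{\pm\Psi}(\nabla\chi_\pm\mp\mathbf q^\perp)$. Integration by parts shows that the defect equations then read $\partial_tz=-\mathcal Lz$, where $\mathcal L$ is self-adjoint with compact resolvent and

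$$
(z,\mathcal Lz)=\Big\langle\tfrac12\sum_\pm e^{\pm\Psi}|\nabla\chi_\pm\mp\mathbf q^\perp|^2+2\nu C^2|\mu|^2+d\,|\nabla\cdot\mathbf q|^2\Big\rangle .
$$

The charge current is $\mathbf j=-C(\nabla\eta-\mathbf q^\perp)+\mu\nabla\Psi$. The two steps leading to (19) and (20) now give

$$
\|\mathbf q\|^2+2\langle C|\eta|^2\rangle\le\|\nabla\eta-\mathbf q^\perp\|^2\le\Lambda\,(z,\mathcal Lz).\tag{23}
$$

In particular $\mathcal L$ is positive definite.

Suppose there is an eigenvalue with $\operatorname{Re}s\ge0$. Then $f\neq0$, and we normalize $\|f\|=1$. Define $\psi$ and $\zeta$ by

$$
(C-\nabla^2)\psi=\partial_xf,\qquad\zeta=\big(\psi,\,-\psi,\;f\mathbf e_y-(\nabla\psi)^\perp\big).
$$

The perturbation $(\zeta,f)$ satisfies the constraint, carries no currents, and has a divergence-free mismatch. For every $z$ satisfying the constraint, integration by parts gives $(z,\zeta)=(q_y,f)$. Also $\|\partial_x\psi\|^2+\|\psi\|^2\le\|\partial_x\psi\|$, whence $\|\psi\|\le\frac12$.

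The linearized equations (3) and (4) take the form

$$
(s+\mathcal L)(z-\zeta)=-s\zeta+\beta_yd\,(0,0,\nabla\partial_yf).
$$

We solve for $z-\zeta$, insert the result in (5), and take the scalar product with $f$. This generalizes (6) to

$$
s\Big[\frac1\delta-\big(\zeta,(s+\mathcal L)^{-1}\zeta\big)\Big]=-(M+T).\tag{24}
$$

Here

$$
M=\big\langle a|\partial_xf|^2+b|f|^2+|\partial_x\psi|^2+C|\psi|^2-2\operatorname{Re}(\bar\psi\,\partial_xf)\big\rangle+l^2\big(a_\perp+\|\psi\|^2\big),
$$

$$
T=-\beta_yd\,(\nabla\cdot\hat{\mathbf q},\partial_yf),
$$

and hats denote the components of $\hat z=(\bar s+\mathcal L)^{-1}\zeta$. The average in $M$ is the second variation of $\mathcal F$ at a minimizer. Therefore $M\ge a_\perp l^2$.

We next show that $T$ is at most of order $l^2$, uniformly in $s$. One has $(\hat z,\mathcal L\hat z)\le\operatorname{Re}(\hat z,\zeta)\le\|\hat{\mathbf q}\|$, so (23) implies

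$$
\|\hat{\mathbf q}\|\le\Lambda,\qquad\langle C|\hat\eta|^2\rangle\le\Lambda^2/8 .\tag{25}
$$

The $x$ component of the equation for $\hat{\mathbf q}$ is

$$
(\bar s+C)\hat q_x-d\,\partial_x\nabla\cdot\hat{\mathbf q}=-\partial_y(\psi+C\hat\eta).
$$

Take the real part of its scalar product with $\hat q_x$. Since $C\ge1$ and $\frac12+\Lambda/\sqrt8\le\Lambda$, the right-hand side contributes at most

$$
|l|\Lambda\,\langle C|\hat q_x|^2\rangle^{1/2}\le\langle C|\hat q_x|^2\rangle+l^2\Lambda^2/4 .
$$

Using $\partial_x\hat q_x=\nabla\cdot\hat{\mathbf q}-il\hat q_y$ on the left-hand side, we get

$$
d\,\|\nabla\cdot\hat{\mathbf q}\|^2-d\,|l|\Lambda\,\|\nabla\cdot\hat{\mathbf q}\|\le l^2\Lambda^2/4 .
$$

Hence $\|\nabla\cdot\hat{\mathbf q}\|\le|l|\Lambda\,(1+1/(4d))$, and

$$
|T|\le B\Lambda M,\qquad B:=|\beta_y|\,(d+\tfrac14)/a_\perp .\tag{26}
$$

If $B\Lambda<1$, the number $M+T$ is nonzero and $|\arg(M+T)|\le\arcsin(B\Lambda)$.

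Finally, expand $(\zeta,(s+\mathcal L)^{-1}\zeta)=\sum_i\alpha_i/(s+\gamma_i)$ in terms of the eigenvalues $\gamma_i>0$ of $\mathcal L$, with weights $\alpha_i\ge0$. The estimate (25), applied at $s=0$, gives $\sum_i\alpha_i/\gamma_i\le\Lambda$. Each number $\gamma_i/(s+\gamma_i)$ lies in the disk with diameter $[0,1]$. By convexity the sum lies in the disk with diameter $[0,\Lambda]$.

For $\delta\Lambda<1$ the bracket in (24) is therefore nonzero, with an argument of modulus at most $\arcsin[\delta\Lambda/(2-\delta\Lambda)]$. If the two angles add up to less than $\pi/2$, Eq. (24) forces $\operatorname{Re}s<0$, a contradiction. For ground states this is guaranteed by

$$
\delta\Lambda_0<1,\qquad\Big(\frac{\delta\Lambda_0}{2-\delta\Lambda_0}\Big)^2+(B\Lambda_0)^2<1,\qquad\Lambda_0=1+\frac{W_0}{\nu}.\tag{27}
$$

To pass to nonlinear stability, split a state into its $y$-average and a remainder. The $y$-independent states form an invariant subspace. In it $\mathcal G$ is asymptotically stable by (V) and the damping of $Q_x$, and by smoothing it attracts a neighborhood uniformly.

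The spectral result and the compactness of $\mathcal G$ provide a time $t_0$ after which the linearized flow has reduced the remainder by a factor of four, at every point of $\mathcal G$. Near $\mathcal G$ the nonlinear flow thus halves the remainder in time $t_0$. The remainder changes the evolution of the average at most in proportion to its own size.

For small $\epsilon$, choose a multiple of $t_0$ after which the $y$-independent flow has mapped the $\epsilon$-neighborhood of $\mathcal G$ into the $\epsilon/2$-neighborhood. If the initial remainder is small enough, the full orbit returns to the $\epsilon$-neighborhood after each such interval, and its remainder tends to zero. Its limit set is then an invariant set of $y$-independent states near $\mathcal G$, and is therefore contained in $\mathcal G$.

**(VII)** *Assume (27). For every $0<b<b_c$, every $L_x$ that is a multiple of the period of a ground state, and every $L_y$, the ground-state chevrons form an asymptotically stable set of the two-dimensional model (3)–(5).*

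Condition (27) contains neither $b$ nor the size of the box. It excludes Eckhaus, zigzag and oscillatory instabilities of the ground states over their whole range of existence.

## 6 Comparison with Simulations

We have performed no simulations, and use only the coefficients published in [1]. For $\tau=1.536$, $\beta_y=1.070$, $K_3=0.1806$ and $\Gamma=-0.03041$, the values measured there are $|A|^2_{\rm eff}=0.7996$, $\sigma=0.0133$ and $D/\sigma=38.0$. These central values give

$$
a\approx0.614,\quad a_\perp\approx3.40,\quad\delta\approx0.582,\quad d\approx1.29,\quad B\approx0.484,
$$

$$
\psi_0\approx1.79,\qquad W_0\approx0.53,\qquad S\approx2.5 .
$$

In the units of (1), result (I) returns the values $h_c^2\approx0.037$ and $k_c\approx0.214$ calculated in [1]. Since $\beta_y\delta/\tau\approx0.41<1$, we have $b_y=0$. The modulation must therefore be along $x$, as was found in the simulations.

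Condition (27) holds for $\Lambda_0\le1.4$, which corresponds to $\tau_n\lesssim9$. The one-dimensional condition in (V) requires $\tau_n\lesssim16$. The lifetime $\tau_n$ was not reported in [1], so we cannot verify that the simulations lie in this range. The second parameter set analyzed in [1] has $\delta\approx1.33$. It lies outside our stability region, and oscillations were indeed observed there.

In the units and notation of [1], where $n=n_++n_-$ and $\rho=n_+-n_-$, Eq. (9) reads

$$
n^2=4n_0^2+\rho^2 .
$$

Its lowest order is the relation between the Fourier modes of $n$ and $\rho$ that was confirmed numerically in [1]. If the transport coefficients keep their measured values, (15) and (17) further predict $n\lesssim6.2\,n_0$ in the ground state, and $\lambda\simeq6.9\,h^{-2/3}$ for $h\to0$. The published data do not suffice to test the latter law.

## 7 Discussion

Within the coarse-grained description, the mechanism of Rossberg and Kramer produces stable periodic chevrons however far the system is from threshold, provided (27) holds. For weak anisotropy the pattern consists of wide bands of almost constant charge and bend, separated by narrow layers with fewer defects. The model thus does not account for the sharp chains of defects seen in some experiments.

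The relation $n^2=4n_0^2+\rho^2$ offers the most direct test. Its derivation did not use the director equation. It therefore also holds if $|A|^2_{\rm eff}$ depends on the local state, as in the more general version of the model in [1]. Our other nonlinear results assume that this coefficient is constant.

We have not proved that the ground state is unique up to translation, which is why stability is stated for the set of ground states. Patterns with other wavelengths may be stable as well. Equation (17) describes the absolute minimum of the Lyapunov functional, and the wavelength reached in an experiment can depend on its history. The conditions on $\nu$ and $\beta_y$ are sufficient, and we do not claim that they are necessary.

Finally, the transport coefficients remain phenomenological and the fluctuations of the defect gas are neglected. In particular we do not explain the delayed onset, $h^2\approx0.01$, reported in [1]. That would require a theory including these fluctuations, ideally derived from (1).
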